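\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Rainbow Connectivity from a Single Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow connectivity of a graph is the least number of edge colours with which every two vertices can be joined by a path that repeats no colour. Kam\v{c}ev, Krivelevich and Sudakov used contiguity to show that it is $O(\log n/\log r)$ for a random $r$-regular graph of order $n$, where $r\ge5$. We give a short elementary proof, which treats all $r\geq 4$ at once and uses only that the graph is connected and that its small sets are sparse. The method also applies to expanders, and gives the same bound for rainbow vertex connectivity for all $r\ge3$.
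\end{abstract}

\section{Introduction}

A path in an edge-coloured graph is \emph{rainbow} if no colour appears on it twice. The \emph{rainbow connectivity} $rc(G)$ of a connected graph $G$ is the least number of colours in an edge colouring under which every two vertices are joined by a rainbow path. This parameter was defined by Chartrand et al.~\cite{chartrand}. It is never smaller than the diameter, and one would like to know when the two have the same order.

Let $G_{n,r}$ be a uniformly random $r$-regular graph on $n$ labelled vertices. Throughout, $r$ is fixed and $n\to\infty$ with $rn$ even, and \emph{whp} means with probability tending to $1$. For $r\ge3$ the diameter of $G_{n,r}$ is whp $(1+o(1))\log n/\log(r-1)$, see \cite{vega}. Frieze and Tsourakakis \cite{frieze} gave a polylogarithmic bound on $rc(G_{n,r})$. Dudek, Frieze and Tsourakakis \cite{dudek} showed, by analysing a random greedy colouring, that $O(r\log n)$ colours suffice for $r\ge4$, and Molloy \cite{molloy} obtained $O(\log n)$ for $r=3$. The right dependence on the degree was found by Kam\v{c}ev, Krivelevich and Sudakov \cite[Theorem 1.2]{kks}, who proved the following for $r\ge5$.

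\begin{theorem}\label{ranreg}
For some absolute constant $c$ and every fixed $r\ge4$, whp $rc(G_{n,r})\le \dfrac{c\log n}{\log r}$.
\end{theorem}

Their proof splits $G_{n,r}$ into two edge-disjoint spanning subgraphs of small diameter. The splitting comes from the contiguity theorems for random regular graphs, which rest on the small subgraph conditioning method (see \cite{wormald}), and the diameters of the two parts come from further theorems on random graphs. Separate arguments are needed for $r=5$, and for $r=6$ with $n$ odd.

Our purpose is to prove Theorem \ref{ranreg} without splitting the graph. We need no contiguity, no diameter theorem and no distinction between degrees. Apart from the pairing model, the only fact about $G_{n,r}$ that we quote is that it is whp connected. The whole proof is contained in Sections \ref{sec:sep} and \ref{sec:ran}.

The idea is to cut one breadth-first search tree into a bounded number of blocks, and to colour each block by depth with its own palette. In any connected graph, this produces a rainbow-connected subgraph whose removal leaves only small components. We then repeatedly attach all vertices with two neighbours in the part already coloured, at a cost of two colours per round. If small sets are sparse, the components are used up quickly.

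For expanders this argument takes only a few lines. Recall that a graph of order $n$ has \emph{edge expansion} at least $\Phi$ if at least $\Phi|S|$ edges leave each set $S$ of at most $n/2$ vertices.

\begin{theorem}\label{expander}
If $G$ is an $r$-regular graph of order $n$ with edge expansion at least $\epsilon r\ge2$, then $rc(G)=O(\epsilon^{-1}\log n)$.
\end{theorem}

\noindent In \cite{kks} this was deduced from a theorem of Frieze and Molloy \cite{splitting}, under the stronger assumption $r\ge\max\{64\epsilon^{-1}\log(64\epsilon^{-1}),\,324\}$.

Finally, we consider the \emph{rainbow vertex connectivity} $rvc(G)$ of Krivelevich and Yuster \cite{ky}. Here the vertices are coloured, and a path counts as rainbow if no colour is repeated among its internal vertices. The next bound was proved in \cite{kks} for $r\ge28$, and the case $r=3$ was posed there as an open question.

\begin{theorem}\label{rvc}
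For some absolute constant $c$ and every fixed $r\ge3$, whp $rvc(G_{n,r})\le \dfrac{c\log n}{\log r}$.
\end{theorem}

Several of our ingredients are borrowed. Colouring by depth with separate palettes is the basis of \cite{kks}, and the section of that paper on vertex colourings also uses sparsity at two scales and a packing of balls. Extending a rainbow colouring from a dominating set goes back to Caro et al.~\cite{caro}, and the two-colour step appears in Chandran et al.~\cite{chandran}. Basavaraju et al.~\cite{radius} grow a rainbow-connected subgraph in rounds, which gives a bound quadratic in the radius for bridgeless graphs. Our rule that the deeper of two vertices takes a detour is the one they use on their evenly coloured ears. Building separators from root paths of a tree is familiar from Lipton and Tarjan \cite{lipton}. The step that we believe to be new is Lemma \ref{separator}.

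\section{Edge rainbow connectivity}

\subsection{The separator lemma}\label{sec:sep}

We begin with the main lemma, which requires nothing of the graph beyond connectivity.

\begin{lemma}\label{separator}
Let $G=(V,E)$ be a connected graph of order $n$ and diameter $\ell$, and let $K$ be a positive integer. There is a non-empty set $D\subseteq V$ such that $G[D]$ is connected, $rc(G[D])\le 2K\ell+1$, and every component of $G-D$ has at most $n/K$ vertices.
\end{lemma}

\begin{proof}
Take a breadth-first search tree $T$ of $G$. Let $P_v$ be the path in $T$ from $v$ to the root, and $h(v)\le\ell$ its length. List the vertices in the order in which a depth-first traversal of $T$ discovers them, so that each vertex together with its descendants forms an interval. Cut the list into at most $K$ intervals of size at most $\lceil n/K\rceil$, called \emph{blocks}. Let $H$ be the union of the paths $P_v$ over the first vertices $v$ of the blocks. No descendant of a vertex outside $H$ starts a block, so
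\begin{equation}\label{block}
\text{a vertex outside $H$ lies in the same block as all its descendants.}
\end{equation}

Call an edge \emph{crossing} if it is not in $T$ and joins different blocks. Let $D$ consist of the vertices of $H$ and of all paths $P_z$ with $z$ an end of a crossing edge. Note that $P_v\subseteq G[D]$ for all $v\in D$. The graph $G-D$ has no crossing edges, and by \eqref{block} it has no tree edges between different blocks. Each of its components therefore lies in one block and misses the first vertex of that block, so it has at most $n/K$ vertices.

Give each of the at most $K\ell$ edges of $H$ a colour of its own. If $v$ is outside $H$ and in block $i$, give the edge from $v$ to its parent the colour $(i,h(v))$. Give all edges outside $T$ the colour $0$. This uses at most $2K\ell+1$ colours. By \eqref{block}, if $v$ is in block $i$, then the edges of $P_v$ outside $H$ have distinct colours of the form $(i,h)$ with $h\le h(v)$.

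Let $x,y\in D$. It suffices to find a connected subgraph of $G[D]$ which contains both and repeats no colour. If $x$ and $y$ are in different blocks, or one of them is in $H$, take $P_x\cup P_y$. Otherwise both are outside $H$ and in the same block $i$, say with $h(x)\ge h(y)$. As $x\in D$, there is a crossing edge $zw$ with $x$ on $P_z$. Let $Q$ be the path in $T$ from $x$ down to $z$. By \eqref{block}, $Q$ lies in block $i$, so $w$ lies in another block, and $P_w\cup P_y$ repeats no colour. The edges of $Q$ have distinct colours $(i,h)$ with $h>h(x)\ge h(y)$, and $zw$ has colour $0$. Hence we can take $Q\cup zw\cup P_w\cup P_y$.
\end{proof}

To reach the remaining vertices we use the following process. One \emph{round of peeling} deletes from a set $S\subseteq V$, simultaneously, all vertices with at least two neighbours outside $S$. (The complement of $S$ thus grows by two-neighbour bootstrap percolation.) We write $S=S_0\supseteq S_1\supseteq\cdots$ for the sets left after successive rounds, and say that $S$ \emph{vanishes in $t$ rounds} if $S_t=\emptyset$.

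\begin{lemma}\label{peeling}
Let $G$ be a connected graph of order $n$, and let $K\ge2$ and $t\ge1$ be integers. If every set of at most $n/K$ vertices vanishes in $t$ rounds, then $rc(G)\le7K^2t$.
\end{lemma}

\begin{proof}
Only vertices with an outside neighbour are deleted, so the centre of a ball of radius $t$ survives $t$ rounds of peeling that ball. Every such ball therefore has more than $n/K$ vertices, and no $K$ of them are pairwise disjoint. Placing centres $2t+1$ apart along a shortest path, we see that the diameter of $G$ satisfies $\ell<(K-1)(2t+1)\le3Kt$.

Take $D$ from Lemma \ref{separator} and let $S=V\setminus D$. The components of $G[S]$ are peeled independently of each other, so $S_t=\emptyset$. Put $D_j=V\setminus S_j$. Each vertex of $D_j\setminus D_{j-1}$ has two edges to $D_{j-1}$, which we colour with two new colours $a_j$ and $b_j$. To join two such vertices, we enter $D_{j-1}$ by colour $a_j$ from one and by colour $b_j$ from the other, and use a rainbow path in $G[D_{j-1}]$ in between. If only one of the two vertices is new, either of its edges will do. The other new edges may receive any existing colour. Thus $rc(G[D_j])\le rc(G[D_{j-1}])+2$, and
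\[
rc(G)\le 2K\ell+1+2t\le 6K^2t+3t\le7K^2t. \qedhere
\]
\end{proof}

\subsection{Expanders}

\begin{proof}[Proof of Theorem \ref{expander}]
The expansion makes $G$ connected. Let $|S|\le n/2$, and let $X$ be the set deleted from $S$ in one round. Counting the edges that leave $S$ gives $\epsilon r|S|\le r|X|+|S|$, so $|X|\ge\epsilon|S|/2$. Hence $S$ vanishes in $\lceil2\epsilon^{-1}\log n\rceil$ rounds, and Lemma \ref{peeling} applies with $K=2$.
\end{proof}

\subsection{Random regular graphs}\label{sec:ran}

In the \emph{pairing model}, each of $n$ vertices owns $r$ points, and a uniformly random perfect matching of the $rn$ points defines an $r$-regular multigraph. We use two classical facts for fixed $r\ge3$, both found in \cite{wormald}: a property that holds whp in this model holds whp in $G_{n,r}$, and $G_{n,r}$ is whp connected. The next lemma is a standard first moment estimate for the number $e(S)$ of edges inside a set $S$.

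\begin{lemma}\label{density}
Fix $r\ge3$ and a real number $d$ with $\frac{11}{5}\le d\le r$, and let $\alpha=\left(\frac{d}{30r}\right)^{11}$. Then whp every set $S$ of at most $\alpha n$ vertices of $G_{n,r}$ satisfies $2e(S)\le d|S|$.
\end{lemma}

\begin{proof}
Fix a set $S$ of size $s=\sigma n$, where $0<\sigma\le\alpha$. In the pairing model, repeatedly take an unmatched point of $S$ and reveal its partner. There are at most $rs$ steps. After $j$ steps, the next partner is in $S$ with conditional probability at most $\frac{rs-j-1}{rn-2j-1}\le\sigma$, since $\sigma\le\frac12$. So $e(S)$ is stochastically dominated by a binomial variable $Z$ with mean $\mu=rs\sigma$. We apply the Chernoff bound $\mathrm P[Z\ge x]\le(e\mu/x)^x$ with $x=ds/2$. As $2er\sigma/d<1$ and $d/2\ge1.1$, the probability that some set of size $s$ violates the lemma is at most
\[
\left(\frac e\sigma\right)^{s}\left(\frac{2er\sigma}{d}\right)^{1.1s}
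=\left[e\left(\frac{e}{15}\right)^{1.1}\left(\frac\sigma\alpha\right)^{0.1}\right]^s
\le 2^{-s}\left(\frac{s}{\alpha n}\right)^{0.1}.
\]
The sum over $1\le s\le\alpha n$ is $O(n^{-0.1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranreg}]
Let $K=80^{11}$, $t=\lfloor7\log n/\log r\rfloor$ and $m=\lfloor r/2\rfloor+1\ge3$. Whp $G_{n,r}$ is connected and satisfies Lemma \ref{density} with both $d=3m/4$ and $d=9/4$. For the first value we have $\alpha\ge1/K$, because $m>r/2$.

Peel a set $S$ of at most $n/K$ vertices. Each vertex of $S_{j+1}$ has at least $r-1\ge m$ neighbours in $S_j$, so
\begin{equation}\label{shrink}
m|S_{j+1}|\le2e(S_j).
\end{equation}
The first value of $d$ gives $|S_{j+1}|\le\frac34|S_j|$. After a number of rounds depending only on $r$, the set is therefore small enough for the second value, and from then on
\[
|S_{j+1}|\le\frac{9}{4m}|S_j|\le r^{-1/6}|S_j|.
\]
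Here we used that $(4m/9)^6\ge2m-1\ge r$ for $m\ge3$. So $S$ vanishes in $6\log n/\log r+O_r(1)$ rounds, which is at most $t$ for large $n$. Lemma \ref{peeling} gives $rc(G_{n,r})\le49K^2\log n/\log r$.
\end{proof}

\section{Vertex rainbow connectivity}

This section is not needed for Theorem \ref{ranreg}. When vertices are coloured, the two ends of a path become internal once the path is extended, so we must keep their colours apart. We do this with a bounded number of auxiliary labels.

\begin{lemma}\label{vertex}
Let $G$, $K$, $\ell$ and $D$ be as in the proof of Lemma \ref{separator}. Let $D=D_0\subseteq\dots\subseteq D_t=V$, put $X_j=D_j\setminus D_{j-1}$, and let $\phi\colon V\to\{1,\dots,q\}$ be a labelling. Suppose that, for each $j\geq 1$, every vertex of $X_j$ lies on a path of length $2$ or $3$ whose internal vertices are in $X_j$, and whose ends are in $D_{j-1}$ and have different labels. Then
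\[
rvc(G)\le q(2K\ell+1)+q2^qt.
\]
\end{lemma}

\begin{proof}
Give each vertex of $H$ a colour of its own, and give every other vertex $v\in D$ the colour $(i,h(v),\phi(v))$, where $i$ is its block. For $x\in X_j$, call the neighbours of $x$ in $D_{j-1}$ its \emph{feet}, let $L(x)$ be the set of their labels, and give $x$ the colour $(j,L(x),\phi(x))$ from a separate palette. The number of colours is within the bound, and vertices with different labels have different colours.

Call a path \emph{good} if its vertices have distinct colours, except that its two ends may agree. We show by induction that any two vertices $x,y\in D_j$ are joined by a good path in $G[D_j]$. For $j=0$, use the subgraph $P_x\cup P_y$ or $Q\cup zw\cup P_w\cup P_y$ from Lemma \ref{separator}, in which only $x$ and $y$ can share a colour.

For $j\ge1$ we may assume $x\in X_j$. If $y\in D_{j-1}$, then for this step regard $y$ as its own only foot. Suppose that $x$ and $y$ have feet with different labels. A good path between these feet in $G[D_{j-1}]$ repeats no colour at all, so it extends to a good path from $x$ to $y$. Otherwise all feet of $x$ and $y$ have the same label $\lambda$. The path through $x$ given by the hypothesis then has the form $uxx'u'$ with $\phi(u')\ne\lambda$. Since $L(x')\ne\{\lambda\}$, the colour of $x'$ differs from those of $x$ and $y$. Take a good path in $G[D_{j-1}]$ from $u'$ to a foot of $y$. It repeats no colour, so extending it through $x'$ to $x$, and to $y$ if necessary, gives a good path.
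\end{proof}

\subsection{Random regular graphs}

We use two variants of peeling, again with $K=80^{11}$. Both delete only vertices with an outside neighbour, and both act on different components independently. Suppose that every set of at most $n/K$ vertices vanishes in $t$ rounds of such a variant. Then, as in Lemma \ref{peeling}, we have $\ell\le3Kt$, and peeling $V\setminus D$ gives a chain $D=D_0\subseteq\dots\subseteq D_t=V$. It remains to bound $t$ and to find the labels.

\begin{proof}[Proof of Theorem \ref{rvc} for $r\ge4$]
In each round, delete the vertices with at least $r/2$ neighbours outside the current set. Inequality \eqref{shrink} still holds, so whp we can again take $t=\lfloor7\log n/\log r\rfloor$.

Every $x\notin D$ now has at least $r/2$ feet. Let $x$ spread two units of flow evenly over them. Each edge carries at most $4/r\le1$ units, and each vertex receives at most $4$. By the integrality theorem for flows, every $x\notin D$ can choose two distinct feet so that no vertex is chosen more than four times. The chosen pairs form a graph of maximum degree at most $4$. Let $\phi$ be a proper $5$-colouring of this graph, and apply Lemma \ref{vertex}.
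\end{proof}

\begin{proof}[Proof of Theorem \ref{rvc} for $r=3$]
Assume that $G$ is connected and satisfies Lemma \ref{density} with $d=11/5$, for which $\alpha\ge1/K$. In each round, delete from the current set $S$ the internal vertices of all paths of length $2$ or $3$ that have their internal vertices in $S$ and their ends outside $S$.

Let $|S|\le n/K$. The survivors of one round are the set $I$ of vertices of $S$ with three neighbours in $S$, and a set $Y$ of vertices with exactly two. Let $y\in Y$ have neighbours $u\notin S$ and $y_1,y_2\in S$. Since $y$ survives, neither $y_1$ nor $y_2$ has an outside neighbour other than $u$. They are not both adjacent to $u$, since four vertices would then span five edges, contrary to Lemma \ref{density}. So $y$ has a neighbour in $I$, and hence $|Y|\le3|I|$. It follows that
\[
\tfrac94(|I|+|Y|)\le3|I|+2|Y|\le2e(S)\le\tfrac{11}5|S|.
\]
Each round thus leaves at most $\frac{44}{45}$ of the set, and we can take $t=\lceil45\log n\rceil$. Every vertex has at most $21$ others within distance $3$, so a greedy labelling with $q=22$ gives different labels to any two vertices at distance at most $3$. Lemma \ref{vertex} completes the proof.
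\end{proof}

\begin{remark}
The last chain also extends Theorem \ref{ranreg} to $r=3$, which is Molloy's result \cite{molloy}. Chandran et al.~\cite{chandran} showed that $rc(F)\le rc(F[A])+3$ whenever $A$ is a connected dominating set of a graph $F$ that contains all vertices of degree one. This applies with $F=G[D_j]$ and $A=D_{j-1}$, so whp $rc(G_{n,3})\le2K\ell+1+3t=O(\log n)$.
\end{remark}

\section*{Concluding remarks}

We have seen that a single spanning tree and the sparsity of small sets are enough to determine the order of both rainbow parameters of $G_{n,r}$. The price is a large absolute constant, which we have not tried to optimise; the contiguity argument of \cite{kks} gives a much smaller one in Theorem \ref{ranreg}. It would be interesting to know whether $rc(G_{n,r})$ is whp asymptotic to the diameter.

\end{document}
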